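\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\UU}{\mathrm U}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\A}{\mathcal A}
\newcommand{\Cl}{\mathcal C}
\newcommand{\V}{\mathcal V}
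\newcommand{\lat}{\Lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\fus}{\circledast}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}

\title{Quasi-Hamiltonian Model Spaces as Quotients of Fusion Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quasi-Hamiltonian model space is a compact connected multiplicity free (twisted) quasi-Hamiltonian $K$-manifold with surjective momentum map. We classify these spaces for every simply connected compact Lie group $K$ and every twist, and we construct all of them. Each is the quotient, by a free action of a finite abelian group, of a manifold obtained by products and fusion from conjugacy classes, spinning spheres and quaternionic Grassmannians. Paulus and Van Steirteghem had determined the lattices of the model spaces of simple groups, and had asked for a description of the manifolds themselves.
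\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bernstein, Gelfand and Gelfand \cite{BGG}, a space is called a model for a group if its functions contain each irreducible representation once. The symplectic counterpart is a Hamiltonian manifold with exactly one orbit over each coadjoint orbit, and for a group of positive dimension it cannot be compact. In the quasi-Hamiltonian geometry of A.~Alekseev, A.~Malkin and E.~Meinrenken \cite{AMM}, conjugacy classes take the place of coadjoint orbits, and compact models do exist.

Let $K$ be a simply connected compact Lie group with an automorphism $\tau$. We write $K\tau$ for the corresponding coset in $K\rtimes\Aut(K)$, on which $K$ acts by conjugation. Momentum maps with values in $K\tau$ were introduced independently by Meinrenken \cite{Mei}, by P.~Boalch and D.~Yamakawa \cite{BY}, and by F.~Knop, see \cite{Kn}.

\begin{defn}\label{def:model}
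A compact connected quasi-Hamiltonian $K\tau$-manifold $M$ with momentum map $m$ is \textbf{multiplicity free} if the induced map $M/K\to K\tau/K$ is injective. It is a \textbf{model $K\tau$-space} if this map is bijective.
\end{defn}

Knop \cite{Kn} classified multiplicity free manifolds by a polytope and a lattice, subject to local conditions which involve smooth affine spherical varieties. In particular, a model space is determined by its lattice. He deduced that certain series of model spaces exist, and he identified the manifolds for $K=\SU(2)$. K.~Paulus and B.~Van Steirteghem \cite{PVS} then found all the lattices of model spaces for \emph{simple} $K$. In this approach the manifolds come from an abstract gluing theorem, and the introduction of \cite{PVS} raises the problem of describing them globally.

Our main result, Theorem~\ref{thm:main}, removes the assumption that $K$ is simple and solves this problem for all $K$ and $\tau$. The simply connected model spaces are built from the seven kinds of fusion products in Table~\ref{tab:spaces}. The others are their quotients by explicit finite abelian groups. When $K$ has several simple factors, these quotients need not be products. For example, $\SU(2)^s$ has at least $2^{\lfloor s^2/4\rfloor}$ model spaces, and only $3^s$ of them are products of model spaces of the factors. The remaining hypothesis, that $K$ is simply connected, is needed for any classification by lattices, see Remark~\ref{rem:main}\ref{rem:so3}.

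Section~\ref{sec:main} collects the results we use and states the theorem. Section~\ref{sec:lat} determines the lattices. As in \cite{PVS}, the tool is the smoothness criterion of G.~Pezzini and Van Steirteghem \cite{PeVS}. We apply it on all faces of the alcove instead of only at the vertices. This reduces the problem to parity conditions on small subdiagrams, and so reproves the classification of \cite{PVS} along the way. Section~\ref{sec:proof} constructs the manifolds.

\subsection*{Notation}
The Lie algebra $\fk$ of $K$ carries a scalar product $\la\cdot,\cdot\ra$ invariant under $K$ and $\tau$, which identifies $\fk$ with its dual. The dual of a lattice $\lat$ is $\lat^*$, and the center of a group $H$ is $Z(H)$. The group $\Sp(2n)$ is the compact symplectic group of rank $n$. We write $\one_q$ for the identity matrix of size $q$, and $\Omega_l$ for the block sum of $l$ copies of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

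\section{Prerequisites and main result}\label{sec:main}

Let $\vartheta^L,\vartheta^R$ be the Maurer--Cartan forms on $K\tau$, and put $\eta=\frac1{12}\la\vartheta^L,[\vartheta^L,\vartheta^L]\ra$. A \textbf{quasi-Hamiltonian $K\tau$-manifold} is a $K$-manifold $M$ with an invariant $2$-form $\omega$ and an equivariant map $m:M\to K\tau$ such that
\[
d\omega=-m^*\eta,\qquad \iota_\xi\omega=\tfrac12\la\xi,m^*(\vartheta^L+\vartheta^R)\ra\ \text{ for }\xi\in\fk,\qquad \ker\omega\cap\ker dm=0.
\]
Isomorphisms are equivariant diffeomorphisms which preserve $\omega$ and $m$. Composing $\tau$ with an inner automorphism only translates the momentum maps \cite[\S3]{Mei}. We do this without comment, and we assume that $\tau$ is a diagram automorphism with respect to a Cartan subalgebra $\ft$.

Put $\fa=\ft^\tau$ and $T=\exp\fa$. By \cite[Theorem 2.2.1]{Kn} there is an affine root system $\Phi_\tau$ on $\fa$, with alcove $\A$ and set of simple roots $S$, such that $a\mapsto\exp(a)\tau$ induces a homeomorphism $\A\to K\tau/K$. In scalar products and lattices, an affine root stands for its gradient. The character group of $T$ is
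\[
\lat_\tau=\{\lambda\in\fa:\la\lambda,\al^\vee\ra\in\Z\text{ for all }\al\in S\}.
\]
For $a\in\A$, the centralizer $K_a$ of $\exp(a)\tau$ is connected. It has maximal torus $T$, simple roots $S(a)=\{\al\in S:\al(a)=0\}$ and dominant chamber $C_a=\R_{\ge0}(\A-a)$. Hence all conjugacy classes are simply connected, and $a$ is a vertex of $\A$ exactly when $K_a$ is semisimple. A momentum map $m$ induces a map $m_+:M\to\A$.

\begin{thm}[{\cite{AMM}, \cite[\S\S3, 4]{Mei}, \cite[\S2.4]{Kn}}]\label{thm:convex}
Let $M$ be a compact connected quasi-Hamiltonian $K\tau$-manifold. Then $m_+(M)$ is a convex polytope, and every point at which $m$ is a submersion has finite stabilizer. Moreover, $M$ is multiplicity free if and only if $\dim M/K=\dim m_+(M)$.
\end{thm}

Let $M$ be a model space and let $\A^\circ$ be the interior of $\A$. Put $Y=m^{-1}(\exp(\A^\circ)\tau)$. Then $m_+^{-1}(\A^\circ)=K\times^TY$ is open and dense in $M$, and the kernel of the $T$-action on $Y$ is the principal isotropy group of $M$. Its annihilator $\lat_M\subset\lat_\tau$ is the \textbf{lattice of $M$}.

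\begin{defn}
A subgroup $\lat\subset\lat_\tau$ of finite index is \textbf{adapted at} $a\in\A$ if there is a smooth irreducible affine $K_a^\C$-variety $X$ with
\begin{equation}\label{eq:CX}
\C[X]\cong\bigoplus_{\lambda\in\lat\cap C_a}V(\lambda),
\end{equation}
where $V(\lambda)$ is the simple module of highest weight $\lambda$. It is \textbf{admissible} if it is adapted at every vertex of $\A$.
\end{defn}

\begin{thm}[Knop {\cite[\S2.5 and Corollary 2.6.2]{Kn}}]\label{thm:knop}
\leavevmode
\begin{enumerate}[(a)]
\item\label{knop:bij} Sending $M$ to $\lat_M$ identifies the isomorphism classes of model $K\tau$-spaces with the admissible lattices.
\item\label{knop:loc} If $M$ is a model space, then $\lat_M$ is adapted at every $a\in\A$, and the variety $X$ in \eqref{eq:CX} is a local model of $M$. This means the following. There is a closed equivariant embedding of $X$ into a unitary $K_a$-module, with momentum map $\mu:X\to\fk_a$ given by $\la\mu(x),\xi\ra=\frac{i}{2\pi}(\xi x|x)$, and a neighborhood $U$ of $a$ in $\A$, such that
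\[
m_+^{-1}(U)\cong K\times^{K_a}\mu^{-1}\bigl(\Ad(K_a)(U-a)\bigr),\qquad m[k,x]=k\exp(\mu(x))\exp(a)\tau k^{-1}.
\]
\end{enumerate}
\end{thm}

Our manifolds will be assembled from four known constructions.
\begin{enumerate}[(Q1)]
\item The $K$-conjugacy class $\Cl(g)$ of $g\in K\tau$ is a quasi-Hamiltonian $K\tau$-manifold whose momentum map is the inclusion \cite{AMM,Mei}.
\item If $M_1$ and $M_2$ have momentum maps $m_j:M_j\to K\tau_j$, their \emph{fusion product} $M_1\fus M_2$ is a quasi-Hamiltonian $K\tau_1\tau_2$-manifold \cite{AMM}, \cite[\S3]{Mei}. It is $M_1\times M_2$ with the diagonal action and the momentum map $m_1m_2$. Its $2$-form is $\omega_1+\omega_2$ plus a fixed multiple of $\la m_1^*\vartheta^L,m_2^*\vartheta^R\ra$.
\item The \emph{spinning sphere} $S^{2q}\subset\C^q\oplus\R$ is a quasi-Hamiltonian $\SU(q)$-manifold, on which the scalars $\UU(1)$ act by automorphisms. Its two poles are mapped to $1$ and to a generator of the center \cite{HJS}, \cite[\S2.7]{Kn}.
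\item Let $s_l\in\Sp(2n)$ be an involution whose $(-1)$-eigenspace has quaternionic dimension $l$. The classes of $s_0,\dots,s_n$ are the vertices of the alcove. For $1\le k\le n$, the Grassmannian $\Gr_k(\HH^{n+1})$ is a quasi-Hamiltonian $\Sp(2n)$-manifold whose polytope is the edge from $\Cl(s_{k-1})$ to $\Cl(s_k)$. This is due to Eshmatov \cite{Esh} for $k=1$ and to Knop \cite[\S2.7]{Kn} in general; see also \cite{KP}.
\end{enumerate}

The pair $(K,\tau)$ is a product of \textbf{factors} $(H_i^{d_i},\tau_i)$, each of the form
\[
(H^d,\tau),\qquad\tau(g_1,\dots,g_d)=(\sigma(g_d),g_1,\dots,g_{d-1}),
\]
with $H$ simple and $\sigma$ a diagram automorphism of $H$. Embed $H$ diagonally into $H^d$. The map $g\sigma\mapsto(g,1,\dots,1)\tau$ induces an isomorphism
\begin{equation}\label{eq:ind}
H^d\times^HH\sigma\cong H^d\tau.
\end{equation}
Moreover, $\exp(a,\dots,a)\tau$ is conjugate to $(\exp(da),1,\dots,1)\tau$ by an element which centralizes $T$. Up to scaling, this identifies the alcove, roots and weight lattice of $(H^d,\tau)$ with those of $(H,\sigma)$. So the connected components $S_i$ of $S$ correspond to the factors. If $H_i$ has type $\mathsf X$ and $\sigma_i$ has order $r$, then $S_i$ has type $\mathsf X^{(r)}$. For a quasi-Hamiltonian $H\sigma$-manifold $N$, we define the quasi-Hamiltonian $H^d\tau$-manifold
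\[
N^{[d]}=N\fus\Cl(\pi)\cong H^d\times^HN .
\]
Here $H^d$ acts on $N$ through its first factor, and $\pi(g_1,\dots,g_d)=(g_d,g_1,\dots,g_{d-1})$, so that $\Cl(\pi)=H^d/H$.

Table~\ref{tab:spaces} lists quasi-Hamiltonian $H\sigma$-manifolds $N$. It uses the following notation.
\begin{itemize}
\item $\theta$ is the Chevalley involution of $H$. It is $-1$ on $\ft$ and commutes with the diagram automorphisms. We write $\sigma=\sigma'\sigma''$, where $(\sigma',\sigma'')=(1,\sigma)$ if $\sigma^2=1$, and $\sigma',\sigma''$ are diagram involutions of $\Spin(8)$ if $\sigma$ has order $3$.
\item For $H=\SU(q)$, let $\kappa$ be complex conjugation and put $y_l=(\Omega_l\oplus\one_{q-2l})\kappa\in H\kappa$. Its centralizer is $\Sp(2l)\times\SO(q-2l)$. For odd $q$, put $r_l=(-1)^l((-\one_l)\oplus\one_{q-l})\in H$. In rows 5 and 6 we identify $H\sigma$ with $H\kappa$.
\item In row 7 we identify $H\cup H\sigma$ with a double cover of $\mathrm O(2n+2)$. The elements $\tilde b_1\in H$ and $\tilde b_2\in H\sigma$ are lifts of $b_1=\Omega_{n+1}$ and $b_2=\Omega_n\oplus\diag(1,-1)$.
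\end{itemize}

\begin{table}[ht]
\caption{The building blocks. Here $p\ge1$, $n\ge1$ in row 5, and $n\ge2$ in rows 4 and 7.}\label{tab:spaces}
\footnotesize\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
&$H$&$\ord\sigma$&$N$&underlying $H$-manifold\\\hline
1&any&any&$\Cl(\theta\sigma')\fus\Cl(\theta\sigma'')$&$H/H^{\theta\sigma'}\times H/H^{\theta\sigma''}$\\
2&$\SU(2p+1)$&1&$\Cl(y_p)\fus\Cl(y_p^{-1})$&$H/\Sp(2p)\times H/\Sp(2p)$\\
3&$\SU(2p)$&1&$\Cl(y_p)\fus\Cl(y_p^{-1})\fus S^{4p}$&$H/\Sp(2p)\times H/\Sp(2p)\times S^{4p}$\\
4&$\Sp(2n)$&1&$\Gr_{\lceil n/2\rceil}(\HH^{n+1})\fus\Cl(s_{\lfloor n/2\rfloor})$&$\Gr_{\lceil n/2\rceil}(\HH^{n+1})\times\Gr_{\lfloor n/2\rfloor}(\HH^n)$\\
5&$\SU(2n+1)$&2&$\Cl(r_n)\fus\Cl(y_n)$&$\Gr_n(\C^{2n+1})\times H/\Sp(2n)$\\
6&$\SU(5)$&2&$\Cl(r_1)\fus\Cl(y_1)$&$\C\mathbb P^4\times H/(\Sp(2)\times\SO(3))$\\
7&$\Spin(2n+2)$&2&$\Cl(\tilde b_1)\fus\Cl(\tilde b_2)$&$\frac{\SO(2n+2)}{\UU(n+1)}\times\frac{\SO(2n+2)}{\UU(n)}$
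\end{tabular}
\end{table}

We number the simple roots $\al_0,\dots,\al_n$ of $\Phi_\sigma$ as in \cite{Kac}. Table~\ref{tab:data} attaches to each row a lattice $L$ and two groups $E$ and $F$. It also lists a set $O$ of simple roots, which is needed only in the proof.

\begin{table}[ht]
\caption{Lattices and groups.}\label{tab:data}
\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
&$\Phi_\sigma$&$O$&$L$&$E$&$F$\\\hline
1&any&$\emptyset$&$2\lat_\sigma$&$Z(H)^\sigma$&$1$\\
2&$\mathsf A_{2p}^{(1)}$&$S$&$\lat_\sigma$&$Z(H)$&$1$\\
3&$\mathsf A_{2p-1}^{(1)}$&$S$&$\lat_\sigma$&$\Z/p$&$\UU(1)$\\
4&$\mathsf C_n^{(1)}$&$S$&$\lat_\sigma$&$1$&$\UU(1)$\\
5&$\mathsf A_{2n}^{(2)}$&$S\setminus\{\al_0\}$&$\lat_\sigma$&$1$&$\{\pm1\}$ if $n=1$, else $1$\\
6&$\mathsf A_4^{(2)}$&$\{\al_2\}$&$\la\al_1,\al_2\ra_\Z$&$1$&$1$\\
7&$\mathsf D_{n+1}^{(2)}$&$S\setminus\{\al_0,\al_n\}$&$\la\al_1,\dots,\al_n\ra_\Z$&$\Z/2$ if $n$ is odd, else $1$&$1$
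\end{tabular}
\end{table}

We embed $E$ and $F$ into $\Hom(L,\UU(1))$ as follows. In row 1, $z\in E$ is the character $2\lambda\mapsto\lambda(z)$. In row 2, it is evaluation at $z$. In row 3, $E$ consists of the evaluations at $\diag(\zeta,1,\dots,\zeta,1)$ with $\zeta^p=1$. In row 7 with $n$ odd, the generator of $E$ sends each of $\al_1,\dots,\al_n$ to $-1$. Whenever $F\ne1$, an element $u\in F$ is the character
\[
\lambda\mapsto u^{\la\lambda,h\ra},\qquad\text{where }h=\sum_{j\text{ odd}}\al_j^\vee .
\]

A \textbf{type} for $(K,\tau)$ is a choice, for every factor, of a row which applies to $(H_i,\sigma_i)$. Given a type, we put
\[
N=\prod_iN_i^{[d_i]},\qquad O=\bigcup_iO_i,\qquad L=\bigoplus_iL_i,\qquad E=\prod_iE_i,\qquad F=\prod_iF_i.
\]
We can now state the main result.

\begin{thm}\label{thm:main}
Let $K$ be any simply connected compact Lie group and $\tau$ any automorphism of $K$.
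\begin{enumerate}[(a)]
\item For every type, $N$ is a simply connected model $K\tau$-space with lattice $L$. The group $E\times F$ acts on $N$ by automorphisms. If $z\in E\times F$ is evaluation at $t\in T$, its action is determined by
\begin{equation}\label{eq:action}
z\cdot(ky)=kty\qquad\text{for }k\in K,\ y\in Y.
\end{equation}
\item Let $\Gamma\subset E$ be a subgroup and $\chi:\Gamma\to F$ a homomorphism. The graph $\Gamma_\chi\subset E\times F$ of $\chi$ acts freely on $N$, and $N/\Gamma_\chi$ is a model $K\tau$-space. Its lattice is
\[
\Gamma_\chi^\perp=\{\lambda\in L:z(\lambda)=1\text{ for all }z\in\Gamma_\chi\}.
\]
\item Every model $K\tau$-space is isomorphic to $N/\Gamma_\chi$ for exactly one type and one pair $(\Gamma,\chi)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:main}
\begin{enumerate}[(a),wide]
\item For simple $K$ we recover the nine entries of the main theorem of \cite{PVS}. Our rows 1 to 7 give, in this order, its entries 1 and 7; 2; 3; 4; 6; 5; 8 and 9. For these groups, Proposition~\ref{prop:explicit} gives closed formulas for the action of $\Gamma_\chi$.
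\item The fundamental group of $N/\Gamma_\chi$ is $\Gamma$, and there are $\sum_{\Gamma\subset E}|\Hom(\Gamma,F)|$ model spaces of a given type. For untwisted $\SU(2)^s$ the total is $\sum_{j\le k\le s}\binom sk\binom kj_2\,2^{j(s-k)}$, where $\binom kj_2$ is the Gaussian binomial coefficient. Thus $\SU(2)^2$ has $12$ model spaces, of which $9$ are products.
\item\label{rem:so3} Definition~\ref{def:model} makes sense for any compact connected group, but the lattice then no longer determines the space. Take $K=\SO(3)$, let $\Cl_\psi$ be the class of rotations by the angle $\psi$, and let $\tilde\Cl_\pi$ be the double cover of $\Cl_\pi$. Consider
\[
\Cl_{\pi/2}\fus\Cl_{\pi/2}=S^2\times S^2\qquad\text{and}\qquad\Cl_\pi\fus\tilde\Cl_\pi=\R\mathbb P^2\times S^2 .
\]
A pair of unit axes $u,v$ is mapped to a rotation by $\psi\in[0,\pi]$, where $\cos(\psi/2)$ equals $\frac12(1-u\cdot v)$ and $|u\cdot v|$, respectively. So both are model spaces with trivial principal isotropy group, and they are not homeomorphic. We do not classify the model spaces of groups which are not simply connected.
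\end{enumerate}
\end{rem}

\section{Admissible lattices}\label{sec:lat}

In this section $\lat$ is a subgroup of finite index of $\lat_\tau$. We call $\al\in S$ \textbf{even} if $\al^\vee\in2\lat^*$, and \textbf{odd} otherwise. Two distinct simple roots are \textbf{neighbors} if they are not orthogonal and their walls meet. In particular, there are no neighbors in $\mathsf A_1^{(1)}$ and $\mathsf A_2^{(2)}$. Put
\[
\Sigma(\lat)=\{\al+\beta:\al,\beta\text{ are neighbors},\ \al+\beta\in\lat\}\cup\{2\al:\al\text{ is even},\ 2\al\in\lat\}.
\]
Since $\A$ is a product of simplices, the sets $S(a)$ are the subsets $J\subset S$ which contain no connected component of $S$. For such a $J$, let $\Sigma_J$ consist of the elements of $\Sigma(\lat)$ whose summands lie in $J$, and put
\[
\V_J=\Bigl\{x=\sum_{\al\in J}c_\al\al^\vee:\ c_\al\ge0,\ \la\rho,x\ra\le0\text{ for all }\rho\in\Sigma_J\Bigr\}.
\]
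Let $I_J$ be the set of all $\al\in J$ with $c_\al>0$ for some $x\in\V_J$.

\begin{prop}[{\cite[Theorem 1.12]{PeVS}, \cite[\S\S2, 3]{PPVS}, \cite[\S3]{PVS}}]\label{prop:crit}
Let $a\in\A$ and $J=S(a)$. Then $\lat$ is adapted at $a$ if and only if
\begin{enumerate}[(C1)]
\item the elements of $I_J$ are pairwise orthogonal, and
\item $I_J^\vee$ is part of a basis of $\lat^*$, that is, $\lat^*\cap\R I_J^\vee=\Z I_J^\vee$.
\end{enumerate}
In that case, let $X$ be as in \eqref{eq:CX}. The weights $\lambda+\lambda'-\nu$ with $V(\nu)\subset V(\lambda)\cdot V(\lambda')$ in $\C[X]$ lie in $\Z\Sigma_J$, and they generate the same convex cone as $\Sigma_J$.
\end{prop}

The criterion in \cite{PVS} also asks that $2\al\notin\Sigma_J$ for $\al\in I_J$. This follows from (C2).

By Theorem~\ref{thm:knop}, an admissible lattice satisfies (C1) and (C2) for \emph{every} $J$. We first use this for very small $J$. For a subset $O\subset S$, put
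\[
\Sigma^O=\{\al+\beta:\al\in O,\ \beta\text{ is a neighbor of }\al\}\cup\{2\al:\al\notin O\}.
\]

\begin{lem}\label{lem:parity}
If $\lat$ is admissible and $O$ is its set of odd roots, then $\Sigma(\lat)=\Sigma^O$.
\end{lem}

\begin{proof}
Suppose that $\al$ is even and $2\al\notin\lat$. For $J=\{\al\}$ we get $\Sigma_J=\emptyset$ and $I_J=J$, which contradicts (C2).

Now let $\al,\beta$ be neighbors. One of $\la\al,\beta^\vee\ra$ and $\la\beta,\al^\vee\ra$ equals $-1$. So if $\al+\beta\in\lat$, then one of the two roots is odd. Conversely, suppose that $\al$ is odd and $\al+\beta\notin\lat$. For $J=\{\al,\beta\}$ we get $\Sigma_J\subset\{2\beta\}$, and therefore $2\al^\vee+\beta^\vee\in\V_J$. This contradicts (C1).
\end{proof}

We use the usual coordinates. In type $\mathsf A_n^{(1)}$ we have $\al_j=\ep_j-\ep_{j+1}$, with indices modulo $n+1$. In types $\mathsf C_n^{(1)}$, $\mathsf A_{2n}^{(2)}$ and $\mathsf D_{n+1}^{(2)}$ the same formula holds for $0<j<n$, and $(\al_0,\al_n)$ equals
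\[
(-2\ep_1,2\ep_n),\qquad(-\ep_1,2\ep_n),\qquad(-\ep_1,\ep_n),
\]
respectively. In all four types $\al_1^\vee,\dots,\al_n^\vee$ is a basis of $\lat_\sigma^*$. In each row of Table~\ref{tab:data}, and hence for every type,
\begin{equation}\label{eq:L}
L=\{\lambda\in\lat_\tau:\la\lambda,\al^\vee\ra\in2\Z\text{ for all }\al\in S\setminus O\}.
\end{equation}

\begin{prop}\label{prop:odd}
The set of odd roots of an admissible lattice is the set $O$ of a unique type.
\end{prop}

\begin{proof}
Uniqueness is clear from Table~\ref{tab:data}. For existence we derive three rules. In the first two, $\al$ is odd and $\beta$ is a neighbor of $\al$, so that $\al+\beta\in\lat$ by Lemma~\ref{lem:parity}.
\begin{enumerate}[(R1)]
\item \emph{If $\la\al,\beta^\vee\ra$ is odd, for instance if $\|\beta\|\ge\|\al\|$, then $\beta$ is odd.} Indeed, $\la\al+\beta,\beta^\vee\ra$ is then odd.
\item \emph{If $\beta$ has a neighbor $\gamma$ with $\|\gamma\|=\|\beta\|$, then $\beta$ is odd.} By (R1) we may assume that $\|\al\|\ne\|\beta\|$. The component is then a tree, so $\gamma\perp\al$ and $\la\al+\beta,\gamma^\vee\ra=-1$. Hence $\gamma$ is odd, and (R1) applies to $\gamma$ and $\beta$.
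\item \emph{No subdiagram $J$ of type $\mathsf G_2$, $\mathsf B_3$ or $\mathsf D_4$ consists of odd roots.} In these three diagrams, $\sum_{\al\in J}\al^\vee$ is orthogonal to every sum of two neighbors. It would therefore lie in $\V_J$, contradicting (C1).
\end{enumerate}
A component of $S$ without odd roots belongs to row 1. We now consider a component which contains an odd root.

\emph{Type $\mathsf A_n^{(1)}$.} All roots are odd, by (R1) if $n\ge2$ and because $\al_0^\vee=-\al_1^\vee$ if $n=1$. This is row 2 or 3.

\emph{Types $\mathsf D_n^{(1)}$, $\mathsf E_n^{(1)}$, $\mathsf F_4^{(1)}$, $\mathsf E_6^{(2)}$, $\mathsf G_2^{(1)}$, $\mathsf D_4^{(3)}$.} All roots are odd, by (R1) in the last two types and by (R2) in the others. This contradicts (R3).

\emph{Types $\mathsf B_n^{(1)}$ and $\mathsf A_{2n-1}^{(2)}$ with $n\ge3$.} By (R2) the roots $\al_0,\dots,\al_{n-1}$ are odd. Let $J=\{\al_0,\al_1,\al_2\}$. Then $x=\al_0^\vee+\al_1^\vee$ is orthogonal to $\Sigma_J=\{\al_0+\al_2,\al_1+\al_2\}$, so $\al_0,\al_1\in I_J$. We have
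\[
x=-2(\al_2^\vee+\dots+\al_{n-1}^\vee)-e\al_n^\vee,
\]
with $e=2$ in type $\mathsf A_{2n-1}^{(2)}$ and $e=1$ in type $\mathsf B_n^{(1)}$. In the latter type $\al_n$ is even by (R3). So $x\in2\lat^*$ in both types, contradicting (C2).

\emph{Type $\mathsf C_n^{(1)}$.} If $n\ge3$, or if $n=2$ and $\al_1$ is odd, then (R1) and (R2) show that all roots are odd. This is row 4. If $n=2$ and $\al_1$ is even, then $\al_0^\vee+\al_2^\vee=-\al_1^\vee\in2\lat^*$, so both $\al_0$ and $\al_2$ are odd. For $J=\{\al_0,\al_2\}$ we get $\Sigma_J=\emptyset$ and $I_J=J$, contradicting (C2).

\emph{Type $\mathsf A_{2n}^{(2)}$.} The root $\al_0$ is even, because $\al_0^\vee=-2(\al_1^\vee+\dots+\al_n^\vee)$. By (R1) and (R2) all other roots are odd, unless $n=2$ and $\al_2$ is the only odd root. These are rows 5 and 6.

\emph{Type $\mathsf D_{n+1}^{(2)}$.} By (R1) the roots $\al_1,\dots,\al_{n-1}$ are odd. Since $\al_0^\vee+\al_n^\vee=-2(\al_1^\vee+\dots+\al_{n-1}^\vee)$, the roots $\al_0$ and $\al_n$ have the same parity. If they were odd, (C2) would fail for $J=\{\al_0,\al_n\}$. This leaves row 7.
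\end{proof}

Next we compute the cones $\V_J$. Computations of this kind already occur in \cite{PeVS,PPVS}. Since $\V_J$ is the product of the cones of the connected components of $J$, we may take $J$ connected.

\begin{lem}\label{lem:cones}
Suppose that $\Sigma(\lat)=\Sigma^O$ for some type. Let $J=\{\beta_1,\dots,\beta_k\}$ be a connected set of the form $S(a)$, in Bourbaki's numbering. Then one of the following holds:
\begin{enumerate}[(i)]
\item $J\cap O=\emptyset$;
\item $J\subset O$ and $J$ has type $\mathsf A_k$ with $k\ge1$;
\item $J\subset O$ and $J$ has type $\mathsf C_k$ with $k\ge2$;
\item $J$ has type $\mathsf B_k$ with $k\ge2$, and $J\setminus O=\{\beta_k\}$.
\end{enumerate}
In case (ii) with $k$ odd, and in case (iii), we have $I_J=\{\beta_1,\beta_3,\beta_5,\dots\}$. Otherwise $I_J=\emptyset$.
\end{lem}

\begin{proof}
The four cases are read off Table~\ref{tab:data}. Let $x=\sum c_j\beta_j^\vee$ with all $c_j\ge0$. Put $c_0=c_{k+1}=0$ and $\delta_j=c_{j+1}-c_{j-1}$, and note that $\delta_1\ge0\ge\delta_k$.

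In case (i), $x\in\V_J$ implies $\la x,x\ra\le0$, so $x=0$.

In case (ii) we have $\la\beta_j+\beta_{j+1},x\ra=\delta_j-\delta_{j+1}$ for $j<k$. So $x\in\V_J$ means $\delta_1\le\dots\le\delta_k$, which holds exactly when all $\delta_j$ vanish. This says that the $c_j$ with even index are zero and those with odd index are equal. If $k$ is even, the latter include $c_{k+1}=0$.

In case (iii) the same formula holds for $j\le k-2$, and $\la\beta_{k-1}+\beta_k,x\ra=\delta_{k-1}$. So $x\in\V_J$ if and only if $\delta_1=\dots=\delta_{k-1}=0$, which gives the claim.

In case (iv) write $\beta_j=e_j-e_{j+1}$ for $j<k$, and $\beta_k=e_k$. Then $\Sigma_J$ consists of $2e_k$, $e_{k-1}$ and the $e_j-e_{j+2}$. Hence $x\in\V_J$ implies $\la e_j,x\ra\le0$ for all $j$. As $c_j$ is a positive multiple of $\la e_1+\dots+e_j,x\ra$, we get $x=0$.
\end{proof}

Given a type, let $R=\bigoplus_iR_i\subset L$ be the group generated by $\Sigma^O$. For each factor with $F_i\ne1$, let $h_i$ be the element $h$ defined in Section~\ref{sec:main}.

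\begin{prop}\label{prop:adm}
The lattice $\lat$ is admissible if and only if there is a type such that $R\subset\lat\subset L$ and, for real numbers $t_i$,
\begin{equation}\label{eq:star}
\sum_{i:\,F_i\ne1}t_ih_i\in\lat^*\quad\Longrightarrow\quad\text{all }t_i\in\Z .
\end{equation}
The type is then unique, and $\Sigma(\lat)=\Sigma^O$.
\end{prop}

\begin{proof}
If $\lat$ is admissible, then Lemma~\ref{lem:parity}, Proposition~\ref{prop:odd} and \eqref{eq:L} give a type with $\Sigma(\lat)=\Sigma^O$ and $R\subset\lat\subset L$.

Suppose instead that $R\subset\lat\subset L$ and that \eqref{eq:star} holds. The roots outside $O$ are even by \eqref{eq:L}. If $\al\in O$ has a neighbor $\beta$ with $\|\beta\|\le\|\al\|$, then $\la\al+\beta,\al^\vee\ra=1$ and $\al$ is odd. The remaining elements of $O$ are the two roots of $\mathsf A_1^{(1)}$ and the root $\al_1$ of $\mathsf A_2^{(2)}$ and of $\mathsf C_2^{(1)}$. They have $\al^\vee=\pm h_i$, so they are odd by \eqref{eq:star}. Thus $O$ is the set of odd roots, and the type is unique. The sum of two even neighbors never lies in $\lat$, so again $\Sigma(\lat)=\Sigma^O$.

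We may therefore assume that $R\subset\lat\subset L$ and $\Sigma(\lat)=\Sigma^O$. Then (C1) always holds by Lemma~\ref{lem:cones}. It remains to show that (C2) holds at all vertices if and only if \eqref{eq:star} holds. At a vertex, $J$ arises from $S$ by removing one root $\al_l$ from each component $S_i$. By Lemma~\ref{lem:cones}, the set $I_J\cap S_i$ is
\begin{itemize}
\item empty in rows 1, 2 and 7;
\item $\{\al_j:j\not\equiv l\bmod2\}$ in rows 3 and 4;
\item $\{\al_j:j>l,\ j\not\equiv l\bmod2\}$ in row 5;
\item $\{\al_2\}$ if $l=1$, and empty otherwise, in row 6.
\end{itemize}
In rows 3 and 4 we have $\sum_{j=0}^n\al_j^\vee=0$. So if $F_i\ne1$, the coroots of $I_J\cap S_i$ add up to $\pm h_i$, except in row 5 with $n=l=1$, where the set is empty. In particular, (C2) at the vertex where all $l$ are $0$ implies \eqref{eq:star}.

Conversely, assume \eqref{eq:star}, and let $x=\sum_{\al\in I_J}c_\al\al^\vee\in\lat^*$ with real $c_\al$. Then $x$ is integral on every $R_i$. In rows 3 and 4, if $\al_j,\al_{j+2}\in I_J$ with $0\le j\le n-2$, then
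\[
c_{\al_j}-c_{\al_{j+2}}=\la\al_j+\al_{j+1},x\ra\in\Z .
\]
In row 5 with $n\ge2$, the group $R_i$ contains $\ep_2$, $\ep_{n-1}+\ep_n$ and all $\ep_j-\ep_{j+2}$. It therefore equals $\lat_{\sigma_i}$, and the $c_\al$ with $\al\in S_i$ are integers. In row 6 we have $c_{\al_2}=\la\al_1+\al_2,x\ra\in\Z$. Altogether, $x$ is congruent modulo $\Z I_J^\vee$ to a combination $\sum t_ih_i$ of those $h_i$ which lie in $\Z I_J^\vee$. By \eqref{eq:star} we get $x\in\Z I_J^\vee$, which is (C2).
\end{proof}

\begin{cor}\label{cor:lattices}
For every type, $\Hom(L/R,\UU(1))=E\times F$. The admissible lattices are the lattices $\Gamma_\chi^\perp$ of Theorem~\ref{thm:main}, and each arises from exactly one type and one pair $(\Gamma,\chi)$.
\end{cor}

\begin{proof}
We check the first claim row by row.

In row 1 we have $L/R\cong\lat_\sigma/\Z S$. The group $\Z S$ is generated by the restrictions to $T$ of the roots of $H$, so the dual group is $Z(H)\cap T$. This equals $Z(H)^\sigma$, because $\sigma$ permutes a basis of the coroot lattice and hence has a connected fixed group in $\exp\ft$.

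In rows 2 and 3, $R$ is generated by the $\ep_j-\ep_{j+2}$, with cyclic indices. Its annihilator in $T$ is the center in row 2. In row 3 it is $\{\diag(u,v,\dots,u,v):(uv)^p=1\}=E\times F$.

In row 4, $R$ is generated by $\ep_1+\ep_2$, $\ep_{n-1}+\ep_n$ and the $\ep_j-\ep_{j+2}$. So it is the kernel of the surjection $h:L\to\Z$.

In row 5 we have $R=2L$ if $n=1$, and we saw above that $R=L$ if $n\ge2$. In row 6, $R$ contains the basis $2\ep_1,\ep_1+\ep_2$ of $L$.

In row 7, $L=\bigoplus\Z\ep_j$, and $R$ is generated by $2\ep_1$, $\ep_2$, $\ep_{n-1}$, $2\ep_n$ and the $\ep_j-\ep_{j+2}$. So $R=L$ if $n$ is even. If $n$ is odd, then $R$ is the kernel of the character $\ep_j\mapsto(-1)^j$, which generates $E$.

Now identify $\Hom(L,\UU(1))$ with $\fa/L^*$. The lattices $\lat$ of finite index with $R\subset\lat\subset L$ correspond to the finite subgroups $\Delta=\lat^*/L^*$ of $E\times F$. Each $h_i$ is primitive in $L_i^*$. So \eqref{eq:star} says that $\Delta$ intersects the subtorus $\prod_i\R h_i/\Z h_i$ trivially. This subtorus meets $E\times F$ in $F$. The subgroups of $E\times F$ which meet $F$ trivially are the graphs $\Gamma_\chi$, and Proposition~\ref{prop:adm} finishes the proof.
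\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For every type, $L$ is admissible by Corollary~\ref{cor:lattices}. Let $M_L$ be the model space with this lattice. We first show that all model spaces are quotients of the $M_L$, and then that $M_L\cong N$.

The next proof uses two classical ideas. One is the description of equivariant automorphisms by characters which are trivial on the spherical roots \cite{Kn96}. The other is the relation between highest weight vectors and momentum images \cite{Bri,Sja}.

\begin{prop}\label{prop:quot}
Formula \eqref{eq:action} defines an action of $E\times F$ on $M_L$ by automorphisms. Each $\Gamma_\chi$ acts freely, and $M_L/\Gamma_\chi$ is a model space with lattice $\Gamma_\chi^\perp$.
\end{prop}

\begin{proof}
Let $z\in E\times F$ be evaluation at $t\in T$. Formula \eqref{eq:action} defines a diffeomorphism $\phi_z$ of the dense open set $K\times^TY$, which does not depend on the choice of $t$. It commutes with $K$ and preserves $m$ and $\omega|_Y$. Since $T_yM_L=T_yY+\fk y$ for $y\in Y$, and $\iota_\xi\omega$ is determined by $m$, it preserves $\omega$. For the first claim it therefore suffices to extend $\phi_z$ smoothly.

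\emph{Extension.} Fix $a\in\A$, put $J=S(a)$ and $G=K_a^\C$, and let $X$, $\mu$ and $U$ be as in Theorem~\ref{thm:knop}\ref{knop:loc}. The character $z$ is trivial on $\Sigma_J\subset R$. By Proposition~\ref{prop:crit}, there is thus a $G$-automorphism $z_X$ of $X$ with
\[
f(z_Xx)=z(\lambda)^{-1}f(x)\qquad\text{for }f\in V(\lambda)\subset\C[X].
\]
We may assume that $X$ spans the ambient unitary module. Its dual then embeds into $\C[X]$, so its simple summands are pairwise non-isomorphic and hence orthogonal. On each of them $z_X$ is a scalar of modulus one. So $z_X$ preserves $\mu$ and induces a $K$-equivariant diffeomorphism of $m_+^{-1}(U)$. We show that this diffeomorphism extends $\phi_z$.

For $\nu\in L\cap C_a$, let $f_\nu\in V(\nu)$ be a highest weight vector. Choose $\lambda\in L$ in the interior of $C_a$, and $c>0$, such that $a+\lambda/c\in U\cap\A^\circ$. The function $|f_\lambda(x)|^2e^{-c\|x\|^2}$ attains a positive maximum on $X$, say at $x_0$. Differentiating along the Borel subalgebra $\mathfrak b$ gives $c\,(\xi x_0|x_0)=-d\lambda(\xi)$ for all $\xi\in\mathfrak b$. Here $d\lambda$ vanishes on the nilradical of $\mathfrak b$ and equals $2\pi i\la\lambda,\cdot\ra$ on $\fa$. Hence $\mu(x_0)=\lambda/c$, and $x_0$ is a point of $Y$.

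The fiber of $m$ through $x_0$ is a single $T$-orbit, so $z_Xx_0=t'x_0$ for some $t'\in T$. Every $f_\nu$ divides a power of $f_\lambda$, because $k\lambda-\nu\in L\cap C_a$ for large $k$. Thus $f_\nu(x_0)\ne0$, and evaluating $f_\nu$ at $z_Xx_0$ gives $\nu(t')=z(\nu)$. These $\nu$ generate $L$, so $z_Xx_0=tx_0$. The two maps therefore agree on $Kx_0=m_+^{-1}(a+\lambda/c)$. The points $a+\lambda/c$ are dense in $U$, and $m_+$ is open because $M_L/K\to\A$ is a homeomorphism. So the two maps agree on all of $m_+^{-1}(U\cap\A^\circ)$.

\emph{Freeness.} Put $\lat=\Gamma_\chi^\perp$. By Proposition~\ref{prop:adm} we have $\Sigma(\lat)=\Sigma(L)$, so $\V_J$ and $I_J$ are the same for both lattices. Suppose that $z\in\Gamma_\chi\setminus\{1\}$ fixes a point over $a$. Then $z_X\ne\mathrm{id}$ has a fixed point. Let $W$ be an irreducible component of its fixed locus. It is $G$-stable. As $X$ is smooth, the order of vanishing along $W$ is a $G$-invariant valuation of $\C[X]$.

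This valuation is constant on each $V(\lambda)\setminus\{0\}$, and its value is additive in $\lambda$. So the value is $\la\lambda,w\ra$ for some $w\in\fa$. Since $w$ is nonnegative on $C_a$, it is a nonnegative combination of $J^\vee$. If $V(\nu)\subset V(\lambda)\cdot V(\lambda')$, then $\la\lambda+\lambda'-\nu,w\ra\le0$. By Proposition~\ref{prop:crit} it follows that $w\in\V_J\subset\R I_J^\vee$.

Consequently, if $\lambda\in L\cap C_a$ is orthogonal to $I_J$, then $f_\lambda$ does not vanish identically on $W$, and so $z(\lambda)=1$. These $\lambda$ generate $L\cap I_J^\perp$, because $C_a\cap I_J^\perp$ is a face of $C_a$ which spans $I_J^\perp$. Hence $z\in\lat^*/L^*$ has a representative in $\lat^*\cap\R I_J^\vee$. By (C2) for $\lat$, this group equals $\Z I_J^\vee\subset L^*$. So $z=1$, a contradiction.

\emph{The quotient.} The quasi-Hamiltonian structure descends to $M_L/\Gamma_\chi$. The orbit space is still $\A$, so the quotient is a model space. An element of $T$ acts trivially on $Y/\Gamma_\chi$ exactly when its image in $\Hom(L,\UU(1))$ lies in $\Gamma_\chi$. So the lattice of the quotient is $\Gamma_\chi^\perp$.
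\end{proof}

Together with Theorem~\ref{thm:knop}\ref{knop:bij} and Corollary~\ref{cor:lattices}, this gives the following.

\begin{cor}\label{cor:sc}
Every model space is isomorphic to $M_L/\Gamma_\chi$ for exactly one type and one pair $(\Gamma,\chi)$. In particular, the lattice of a simply connected model space is the lattice $L$ of some type.
\end{cor}

The next lemma lets us recognize model spaces without computing their orbits.

\begin{lem}\label{lem:recog}
Let $M$ be a compact connected quasi-Hamiltonian $K\tau$-manifold of dimension $\dim K+\dim\fa$. If $m_+(M)$ contains all vertices of $\A$, then $M$ is a model space.
\end{lem}

\begin{proof}
We use the three statements of Theorem~\ref{thm:convex}. By convexity, $m$ is surjective. By Sard's theorem it is a submersion at some point, so the principal isotropy group is finite. Hence $\dim M/K=\dim\A$, and $M$ is multiplicity free.
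\end{proof}

We now verify the hypotheses of the lemma for the manifolds $N$ of Table~\ref{tab:spaces}, with $K=H$.

\subsection*{Case: row 1}
The involution $\theta\sigma'$ exchanges the positive and the negative root spaces, and it is $-\sigma'$ on $\ft$. So $\dim\Cl(\theta\sigma')=\frac12(\dim H-\dim\ft)+\dim\ft^{\sigma'}$, and likewise for $\sigma''$. Moreover $\dim\ft^{\sigma'}+\dim\ft^{\sigma''}=\dim\ft+\dim\fa$; for triality this reads $3+3=4+2$. Thus $\dim N=\dim H+\dim\fa$. Both involutions invert $T$, so
\begin{equation}\label{eq:row1}
m(t\theta\sigma't^{-1},\theta\sigma'')=t^2\sigma\qquad\text{for }t\in T,
\end{equation}
and $m$ is surjective. (The resulting bijection $N/H\to\A$ is an instance of the classical double coset decomposition for two involutions \cite{Mat}.)

\subsection*{Case: rows 2 and 3}
The dimensions are
\[
2(2p^2+3p)=\dim H+2p\qquad\text{and}\qquad2(2p^2-p-1)+4p=\dim H+2p-1.
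\]
The vertices of $\A$ are the central elements. For $w\in Z(H)$ we have $wy_pw^{-1}=w^2y_p$. So $\Cl(y_p)\Cl(y_p^{-1})$ contains all squares of central elements. In row 2, the squares make up the whole center. In row 3 they form a subgroup of index two, and by (Q3) the images of the poles of $S^{4p}$ represent both cosets.

\subsection*{Case: row 4}
Put $k=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$. The dimension is $4k(l+1)+4kl=2n(n+1)=\dim H+n$. Let $P,Q\subset\{1,\dots,n\}$ satisfy $|P|\in\{k-1,k\}$ and $|Q|=l$. By (Q4), the image of $m$ contains the product of the two diagonal involutions which are $-1$ on $P$ and on $Q$, respectively. This product is conjugate to $s_j$ with $j=|P|+l-2|P\cap Q|$. For $|P|=k$ we obtain $j=n,n-2,\dots$, and for $|P|=k-1$ we obtain $j=n-1,n-3,\dots$, in both cases down to $0$ or $1$. So all vertices occur.

\subsection*{Case: rows 5 and 6}
The dimensions are $2n(n+1)+(2n^2+3n)=\dim H+n$ and $8+18=\dim H+2$. The elements $y_0,\dots,y_n$ have semisimple centralizers and pairwise non-conjugate squares. So they represent the $n+1$ vertices.

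Suppose that $y\in H\kappa$ satisfies $y^4=1$, and that the $(-1)$-eigenspace of $y^2$ has dimension $2l$. Then $y$ is conjugate to $y_l$. Indeed, the antiunitary map $y$ is a real structure on one eigenspace of $y^2$ and a quaternionic structure on the other. Hence $y=ky_lk^{-1}$ for some $k\in\UU(2n+1)$. Then $\det(k)^2=1$, so $k$ or $-k$ lies in $H$.

Consider row 5, and let $r\in\Cl(r_n)$ be diagonal. Up to an overall sign, it has $n$ entries $-1$ and $n+1$ entries $1$. On a $2\times2$ block of $\Omega_n$, the element $(ry_n)^2$ is $1$ if the two entries of $r$ differ, and $-1$ if they agree. Given $0\le j\le n$, put one entry $-1$ into each of $j$ blocks. Put the other $n-j$ entries $-1$ in pairs into further blocks, using the last position if $n-j$ is odd. Then $ry_n$ is conjugate to $y_{n-j}$.

In row 6, take
\[
y=\bigl(\Omega_1\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\oplus(-1)\bigr)\kappa\in\Cl(y_1).
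\]
Let $r\in\Cl(r_1)$ be diagonal, with its single entry $1$ in position $1$, $3$ or $5$. Then $ry$ is conjugate to $y_0$, $y_2$ or $y_1$, respectively.

\subsection*{Case: row 7}
The centralizers of $\tilde b_1$ and $\tilde b_2$ are connected, with Lie algebras $\mathfrak u(n+1)$ and $\mathfrak u(n)$. So they are the preimages of $\UU(n+1)$ and $\UU(n)$, and
\[
\dim N=n(n+1)+(n^2+3n+1)=\dim H+n.
\]
Since $\det b_2=-1$, the class of $b_2$ under $\SO(2n+2)$ equals its class under $\mathrm O(2n+2)$. It therefore contains $b=(\pm\Omega_1)\oplus\dots\oplus(\pm\Omega_1)\oplus\diag(1,-1)$ for every choice of signs. If $l$ signs are positive, then $b_1b$ is an involution whose $(-1)$-eigenspace has dimension $2l+1$. Its centralizer in the Lie algebra is $\mathfrak{so}(2l+1)\oplus\mathfrak{so}(2n+1-2l)$. Taking $l=0,\dots,n$, we find $n+1$ distinct classes with semisimple centralizer in the image of $m$. These are all the vertices.

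\subsection*{Conclusion}
Each $N$ in Table~\ref{tab:spaces} is thus a model space, and it is a product of simply connected manifolds. By Corollary~\ref{cor:sc}, its lattice is the lattice $L$ of one of the rows which apply to $(H,\sigma)$. We check that it is the lattice of its own row.

In row 1, the points in \eqref{eq:row1} meet every $T$-orbit in $Y$, and they are fixed by all $t\in T$ with $t^2=1$. So $\lat_N\subset2\lat_\sigma$, which singles out row 1.

In row 6, the principal isotropy group is that of $\Sp(2)\times\SO(3)$ on $\mathbb P(\C^2\oplus\C^3)$. Consider a point $[v:u]$ where $v\ne0$, $u^Tu\ne0$, and the real and imaginary parts of $u$ are linearly independent. An element of its stabilizer multiplies $(v,u)$ by a scalar, which is $\pm1$ because $u^Tu$ is preserved. Each sign is realized by exactly one element. So $\lat_N$ has index $2$ in $\lat_\sigma$. This singles out row 6, since the lattices of rows 1 and 5 have index $4$ and $1$.

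For the other rows it suffices, by Theorem~\ref{thm:knop}\ref{knop:bij}, to distinguish $N$ topologically from the manifold $N'$ of row 1 and, for twisted $\SU(5)$, from that of row 6. We use that $\pi_2(H/H')=\pi_1(H')$ for closed subgroups $H'$.
\begin{itemize}
\item In rows 2, 3 and 4 we have $\pi_2(N)=0$. But $\pi_2(N')\ne0$, because $H^\theta$ is $\SO(q)$ for $H=\SU(q)$ and $\UU(n)$ for $H=\Sp(2n)$.
\item In row 5 we have $\pi_2(N)=\Z$. In rows 1 and 6 the group $\pi_2$ has torsion, coming from $\SO(2n+1)$ and $\SO(3)$.
\item In row 7, $\pi_2(N)$ has rank $2$. But $\pi_2(N')$ has rank at most $1$, because $H^\theta$ and $H^{\theta\sigma}$ have Lie algebras $\mathfrak{so}(n+1)\oplus\mathfrak{so}(n+1)$ and $\mathfrak{so}(n)\oplus\mathfrak{so}(n+2)$.
\end{itemize}

Now let $(K,\tau)$ be arbitrary, and fix a type. By \eqref{eq:ind}, the manifold $N_i^{[d_i]}$ has the same orbit space and the same stabilizers as $N_i$, and it is a model space with lattice $L_i$. It is simply connected. The product $N$ is therefore a simply connected model $K\tau$-space with lattice $L$, that is, $N\cong M_L$. Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:quot} and Corollary~\ref{cor:sc}.\qed

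\medskip

We finish by replacing \eqref{eq:action} with closed formulas when $K$ is simple. Only rows 1, 2, 3 and 7 have proper quotients in that case.

\begin{prop}\label{prop:explicit}
\leavevmode
\begin{enumerate}[(a)]
\item For every type, each automorphism of $N$ of finite order lies in $E\times F$.
\item Let $K=H$ be simple, and let $N$ be as in row 1, 2, 3 or 7. There is a subgroup $E'\cong E$ of $Z(H)$ such that the model spaces of this row are the quotients of $N$ by the actions
\[
z\cdot(g_1,g_2)=(g_1z,z^{-1}g_2),\qquad\text{and in row 3}\quad z\cdot(g_1,g_2,x)=(g_1z,z^{-1}g_2,\chi(z)x),
\]
of the subgroups $\Gamma\subset E'$, where $\chi\in\Hom(\Gamma,\UU(1))$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $\phi$ have order $e\ge2$. Let $N'$ be the manifold of row 1 for untwisted $\SU(e)$, and let $\zeta$ generate its group $Z(\SU(e))$, which acts freely. The quotient of $N\times N'$ by $(\phi,\zeta)$ is a model space for $K\times\SU(e)$, with universal cover $N\times N'$. By Theorem~\ref{thm:main}, some automorphism of $N\times N'$ conjugates $(\phi,\zeta)$ into $E\times F\times Z(\SU(e))$. Every automorphism preserves $Y$ and commutes with $T$, so by \eqref{eq:action} it commutes with this group. Hence $\phi\in E\times F$.

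(b) We first find a group $E'\cong E$ such that multiplication by $E'$ preserves both conjugacy classes. In row 1 take $E'=Z(H)^\sigma$. Its elements are squares in $T$, and both involutions invert $T$. In rows 2 and 3 take the squares of the central elements. In row 7 with $n$ odd, $-b_1$ and $-b_2$ are conjugate to $b_1$ and $b_2$ under $\SO(2n+2)$. So some lift $w$ of $-\one_{2n+2}$ preserves $\Cl(\tilde b_1)$, and $w$ has order two. Conjugation by $w$ exchanges the two lifts of $b_2$. So $\Cl(\tilde b_2)$ is the full preimage of the class of $b_2$, and multiplication by $w$ preserves it too. Take $E'=\{1,w\}$.

Central translations preserve the Maurer--Cartan forms and the $2$-forms of conjugacy classes. So $E'$ acts faithfully by automorphisms. In rows 1, 2 and 7, part (a) shows that this is the action of $E$. In row 3, the group $E'\times\UU(1)$ acts faithfully. For every $k\ge1$, its $kp$-torsion subgroup and that of $E\times F$ both have order $kp^2$, so they coincide by (a). The two groups thus have the same torsion subgroup. Its maximal divisible subgroup is the torsion of $\UU(1)$, and also that of $F$. So a finite subgroup meets $F$ trivially if and only if it meets $\UU(1)$ trivially, and the claim follows from Theorem~\ref{thm:main}.
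\end{proof}

\end{document}
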